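\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tQ}{\tilde Q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Solitary waves at any relative speed]{Two solitary waves of a nonlinear Schr\"odinger system at any relative speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cubic two-component Schr\"odinger system in dimension $d\leq3$, we construct multi-speed solitary waves for every nonzero relative speed and every choice of ground or excited states, and we determine exactly the best rate at which they can converge. At zero relative speed the two waves have to be allowed to drift apart. For ground states and all but countably many couplings, we show that they can do so with a remainder of order $1/t$ if and only if $d\neq2$ and an effective coupling constant is positive.
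\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq:nls}
\left\{\begin{aligned}
i\partial_t u_1+\Delta u_1+\mu_1|u_1|^2u_1+\beta|u_2|^2u_1&=0,\\
i\partial_t u_2+\Delta u_2+\mu_2|u_2|^2u_2+\beta|u_1|^2u_2&=0,
\end{aligned}\right.
\end{equation}
for $u=(u_1,u_2)^\intercal:\R\times\R^d\to\CC^2$, with $d\in\{1,2,3\}$, $\mu_1,\mu_2>0$ and a real coupling $\beta\neq0$. It describes the two polarizations of a pulse in an optical fiber \cite{Ag07} and mixtures of two Bose--Einstein condensates \cite{Es97}. It is integrable in the Manakov case $d=1$, $\mu_1=\mu_2=\beta$ \cite{Ma74}, but in general no formula for its solutions is available.

Either component can carry a scalar solitary wave while the other one vanishes. For $j=1,2$, fix $\omega_j>0$, $\gamma_j\in\R$, $x_j,v_j\in\R^d$, and a nonzero complex-valued solution $\Phi_j$ of
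\begin{equation}\label{eq:snls}
-\Delta\Phi+\Phi-|\Phi|^2\Phi=0,\qquad\Phi\in H^1(\R^d).
\end{equation}
With $\varphi_j:=\sqrt{\omega_j/\mu_j}\,\Phi_j(\sqrt{\omega_j}\,\cdot)$, these waves are
\[
R_j(t,x):=e^{i\vartheta_j(t,x)}\varphi_j(x-v_jt-x_j),\qquad
\vartheta_j:=\omega_jt-\tfrac14|v_j|^2t+\tfrac12v_j\cdot x+\gamma_j .
\]
We number the components so that $\omega_1\leq\omega_2$, and we set
\[
R:=(R_1,R_2)^\intercal,\qquad\kappa:=\sqrt{\omega_1},\qquad v_\star:=|v_1-v_2|.
\]
A \emph{multi-speed solitary wave} is a solution $u\in\mathcal C([T_0,+\infty),H^1\times H^1)$ of \eqref{eq:nls} such that $\norm{u(t)-R(t)}_{H^1\times H^1}\to0$ as $t\to+\infty$.

Ianni and Le Coz \cite{IaLe14} proved that such a solution exists when $v_\star$ exceeds a threshold, for arbitrary profiles, with the bound $e^{-\kappa v_\star t/2}$ on the remainder. Delebecque, Le Coz and Weish\"aupl \cite{DeLeWe16} removed the threshold in dimension one, where the only profile is the stable ground state. Their bound is $Ce^{-\kappa v_\star t/48}$. Both works build on the scalar theory, which covers ground states at arbitrary distinct speeds \cite{CoMaMe11,MaMe06,Me90} and excited states at large relative speeds \cite{CoLe11,LeLiTs15}. For the Klein--Gordon equation, excited states at arbitrary distinct speeds are treated in \cite{CoMa18}. Our first result gives the exact range of speeds and the exact rate for \eqref{eq:nls}, with no stability or nondegeneracy assumption on the profiles.

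\begin{thm}\label{thm:1}
A multi-speed solitary wave exists if and only if $v_\star>0$. In that case there is an integer $n\geq0$ such that, with
\[
\rho(t):=t^{-n-\frac{d-1}2}e^{-\kappa v_\star t},
\]
the following holds for some constants $c,C>0$.
\begin{itemize}
\item[(i)] There exist $T_0\geq1$ and a solution $u$ of \eqref{eq:nls} such that
\[
\norm{u(t)-R(t)}_{H^2\times H^2}\leq C\rho(t)\qquad\text{for all }t\geq T_0.
\]
\item[(ii)] Every multi-speed solitary wave satisfies, for all large $t$,
\[
\sup_{t\leq s\leq t+1}\norm{u(s)-R(s)}_{H^1\times H^1}\geq c\rho(t).
\]
\end{itemize}
One has $n=0$ if the profiles are ground states and, for arbitrary profiles, for almost every direction of $v_1-v_2$.
\end{thm}

Thus the optimal exponent is twice that of \cite{IaLe14}. The integer $n$ is read off the tails of the profiles in the direction of the relative motion, see \eqref{eq:n}.

When $v_\star=0$, the obstruction in Theorem \ref{thm:1} is that $R_1$ and $R_2$ overlap forever. The question that remains is whether two waves with the same asymptotic speed can separate slowly. We study it for ground states, and by Galilean invariance we take the common speed to be zero. Let $Q_j$ be the positive radial solution of $-\Delta Q_j+\omega_jQ_j=\mu_jQ_j^3$. A solution $u\in\mathcal C([T_0,+\infty),H^1\times H^1)$ of \eqref{eq:nls} is an \emph{equal-speed pair} if there are $\theta_j(t)\in\R$ and $y_j(t)\in\R^d$ such that, as $t\to+\infty$,
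\begin{equation}\label{eq:pair}
|y_1-y_2|\to+\infty,\qquad
\delta(t):=\sum_{j=1,2}\norm{u_j(t)-e^{i\theta_j(t)}Q_j(\cdot-y_j(t))}_{H^1}\to0 .
\end{equation}
Write $j':=3-j$, let $\ee$ be a unit vector, and define
\begin{gather*}
H_j:=-\Delta+\omega_j-\beta Q_{j'}^2,\qquad
U(r):=\int_{\R^d}Q_1^2(x-r\ee)Q_2^2(x)\,dx,\\
m_j:=\norm{Q_j}_{L^2}^2,\qquad m:=\frac{m_1m_2}{m_1+m_2}.
\end{gather*}
Let $\beta_\star>0$ be the supremum of the couplings for which $H_1$ and $H_2$ are both positive. The \emph{effective coupling} is $b:=\beta$ if $\omega_1=\omega_2$. If $\omega_1<\omega_2$ and $H_1$ is invertible, it is
\begin{equation}\label{eq:b}
b:=\beta+\beta^2\,\frac{\dual{H_1^{-1}(Q_2^2e^{\kappa\ee\cdot x})}{Q_2^2e^{\kappa\ee\cdot x}}}{\norm{Q_2e^{\kappa\ee\cdot x}}_{L^2}^2}.
\end{equation}

\begin{thm}\label{thm:2}
There is a countable set $\Sigma\subset[\beta_\star,+\infty)$, empty if $d=2$, such that the following holds for $\beta\notin\Sigma$.
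\begin{itemize}
\item[(i)] If $d\neq2$ and $b>0$, there is an equal-speed pair with $\delta(t)=O(1/t)$.
\item[(ii)] Conversely, let $u$ be an equal-speed pair. If $\beta\geq\beta_\star$, assume also that $\delta(t)=O(1/t)$. Then $d\neq2$, $b>0$, and
\begin{equation}\label{eq:law}
\lim_{t\to+\infty}t^2\,U\big(|y_1(t)-y_2(t)|\big)=\frac{m}{4\kappa^2b}.
\end{equation}
\end{itemize}
\end{thm}

For $\beta<\beta_\star$ the constant $b$ has the sign of $\beta$. In this range, with no assumption on the rate, equal-speed pairs exist exactly when $d\neq2$ and $\beta>0$. If $\omega_1<\omega_2$, then $b$ changes sign infinitely often as $\beta\to+\infty$ (Lemma \ref{lem:sigma}). The law \eqref{eq:law} determines the distance up to $o(1)$. For instance, if $d=3$ and $\omega_1<\omega_2$, then $\kappa|y_1-y_2|-\log t+\log\log t$ converges.

The closest earlier result is due to Martel and Nguyen \cite{MaNg20}, who constructed equal-speed pairs for $d=1$, $\mu_1=\mu_2$ and $0<\beta<\beta_\star$. For the scalar equation, two-solitons at logarithmic distance were constructed in \cite{Ng19}, and the special role of the $L^2$-critical case appears in \cite{MaRa18}. Theorem \ref{thm:2} leaves open the couplings in $\Sigma$, the possibility of more slowly converging pairs when $\beta\geq\beta_\star$, and excited states. We do not discuss uniqueness.

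To prove Theorem \ref{thm:1} we use a fixed point argument at infinity, as in \cite{LeLiTs15}. The large speed is replaced by a linear estimate. After finitely many modes have been damped, the linearized flow around one wave has a Lyapunov function, of the classical integral type, which differs from the square of the $H^2$-norm by a compact form. Compact forms attached to distant waves barely interact, so they can be added without any cut-off.

To prove Theorem \ref{thm:2} we reduce \eqref{eq:nls} to differential inequalities for finitely many quantities. We borrow the correction of the profiles from \cite{MaNg20}, the use of a locally corrected momentum from \cite{JeKoLa22}, the topological treatment of unstable modes from \cite{CoMaMe11}, and an ODE argument from \cite{MeZa98}. When $\beta>\beta_\star$, the negative eigenvalues of $H_1$ and $H_2$ produce modes that the energy does not control. We handle them by averaging in time.

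The paper is organized in the following way. Section \ref{sec:scalar} contains what we need about a single wave. Theorem \ref{thm:1} is proved in Section \ref{sec:construction} from a uniform estimate, which is established in Section \ref{sec:uniform}. For $d\neq2$, Theorem \ref{thm:2} is deduced in Section \ref{sec:equal} from the reduced dynamics derived in Section \ref{sec:reduced}. The case $d=2$ is treated in Section \ref{sec:plane}.

\subsection*{Notations}
Function spaces are regarded as real vector spaces, and spectra refer to their complexifications. We write $\dual fg:=\Re\int f\bar g$. Dots denote time derivatives. The positive constants $c,C$ may vary from one occurrence to the next. For the Cauchy theory of \eqref{eq:nls} in $H^1\times H^1$, including uniqueness of bounded solutions and conservation of the two masses, the energy and the total momentum, see \cite[Remark 3.3.12 and Chapter 4]{Ca03}.

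\section{Scalar solitary waves}\label{sec:scalar}

We first show that a profile decays at the exponential rate $1$, and no faster, in every direction.

\begin{lem}[Tails]\label{lem:tails}
Let $\Phi\neq0$ solve \eqref{eq:snls}. Then $|\partial^\alpha\Phi(x)|\leq C_\alpha(1+|x|)^{-\frac{d-1}2}e^{-|x|}$ for all $\alpha$. For every unit vector $\ee$ there are an integer $n=n(\Phi,\ee)\geq0$ and a polynomial $\pi\neq0$ such that
\begin{gather}
|\partial^\alpha\Phi(r\ee+y)|\leq C_\alpha r^{-n-\frac{d-1}2}e^{-r}e^{\frac32|y|}\qquad(r\geq1,\ y\in\R^d),\label{eq:tail1}\\
\lim_{r\to+\infty}r^{n+\frac{d-1}2}e^{r}\Phi(r\ee+y)=e^{-\ee\cdot y}\pi(y)\quad\text{locally uniformly in }y.\label{eq:tail2}
\end{gather}
Moreover $n=0$ for almost every $\ee$, and for every $\ee$ if $\Phi$ is a ground state.
\end{lem}

\begin{proof}
It is classical that $\Phi$ and its derivatives are $O(e^{-\eta|x|})$ for each $\eta<1$. Hence $\Phi=G*f$, where $f=|\Phi|^2\Phi$ and its derivatives are $O(e^{-\frac52|x|})$, and $G$ is the kernel of $(1-\Delta)^{-1}$. The function $|x|^{\frac{d-1}2}e^{|x|}G(x)$ has an asymptotic expansion in powers of $1/|x|$ with a positive first term. Expanding $|r\ee+y|$, we find polynomials $G_k$, with $G_0$ a positive constant, such that for each $M\geq0$, large $r$ and $|y|\leq2\sqrt r$,
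\[
G(r\ee+y)=r^{-\frac{d-1}2}e^{-r-\ee\cdot y}\Big(\sum_{k<M}r^{-k}G_k(y)+O\big(r^{-M}(1+|y|)^{2M}\big)\Big).
\]
In $\int G(r\ee+y-x)f(x)dx$, the region $|x|>\sqrt r$ contributes $O(e^{-r-\ee\cdot y-\sqrt r})$. So for $|y|\leq\sqrt r$ the function $\Phi(r\ee+y)$ has an expansion of the same form, with the polynomials
\[
\pi_k(y):=\int G_k(y-x)e^{\ee\cdot x}f(x)\,dx .
\]
Replacing $f$ by $\partial^\alpha f$ shows that the expansion can be differentiated term by term. The case $M=0$, $y=0$ is the first assertion. Let $n$ be the first index for which $\pi_n\neq0$. Then \eqref{eq:tail2} holds, and so does \eqref{eq:tail1} for $|y|\leq\sqrt r$. For $|y|>\sqrt r$, \eqref{eq:tail1} follows from the bound $Ce^{-r+|y|}$.

It remains to see that $n$ exists. We have $\pi_0=G_0\mathfrak a(\ee)$, where $\mathfrak a(\ee):=\int e^{\ee\cdot x}f$ is real analytic on the sphere. For a ground state $\mathfrak a$ has no zero, and this settles the case $d=1$.

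Let $d\geq2$. We claim that $\mathfrak a\not\equiv0$. Otherwise $\hat f$, which is holomorphic in the tube $|\Im\zeta|<\frac52$, vanishes on $i\mathbb S^{d-1}$. The part of the quadric $\zeta\cdot\zeta=-1$ that lies in the tube is a connected complex manifold, and $i\mathbb S^{d-1}$ is a totally real submanifold of it of maximal dimension. So $\hat f$ vanishes on this part of the quadric, and $\hat\Phi=\hat f/(1+\zeta\cdot\zeta)$ is holomorphic in the tube. By the Paley--Wiener theorem, $e^{2|x|}\Phi\in L^2$. This contradicts the lower bound of \cite{FHHH82}: if $V$ is real, smooth and exponentially decaying, no nonzero solution of $(-\Delta+1+V)\Phi=0$ satisfies $e^{a|x|}\Phi\in L^2$ with $a>1$. The claim follows, and with it the fact that $n=0$ almost everywhere.

Finally, suppose that all the $\pi_k$ vanish for some $\ee$. Let $\Omega$ be any product of the fields $x_k\partial_l-x_l\partial_k$. Then $(\Omega\Phi)(r\ee)=O(r^{-M}e^{-r})$ for all $M$. Since $\Omega\Phi=G*\Omega f$, the leading coefficient $\int e^{\ee\cdot x}\Omega f=(\Omega\mathfrak a)(\ee)$ is zero. Thus $\mathfrak a$ vanishes to infinite order at $\ee$, contrary to the claim.
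\end{proof}

We next linearize \eqref{eq:nls} around the solution which carries only $R_j$. We work in the algebra $X:=H^2(\R^d)\times H^2(\R^d)$, with scalar product $(w,w')_X:=\dual{(1-\Delta)w}{(1-\Delta)w'}$. The linearized equation is $\partial_tw=(i\Delta+V_j(t))w$, where
\[
(V_j(t)w)_j:=i\mu_j\big(2|R_j|^2w_j+R_j^2\bar w_j\big),\qquad(V_j(t)w)_{j'}:=i\beta|R_j|^2w_{j'}.
\]
Let $\Omega_j:=\omega_j+|v_j|^2/4$ and $\cT_j(t)w:=e^{i\Omega_jt}w(\cdot-v_jt)$. Given an operator $B_j$ with index $j$, we put $B_j(t):=\cT_j(t)B_j\cT_j(t)^{-1}$. This agrees with the definition of $V_j(t)$ if $V_j:=V_j(0)$. The equation for $\cT_j(t)^{-1}w$ is autonomous, with generator
\[
\cA_j:=\cA_j^0+V_j,\qquad\cA_j^0:=i\Delta+v_j\cdot\nabla-i\Omega_j,
\]
and $\cA_j^0$ is skew-adjoint on $X$.

\begin{lem}[Scalar Lyapunov Function]\label{lem:lyapunov}
Let $\sigma>0$. There exist $\ell>0$, $\kappa_0\in(0,\kappa)$ and, for $j=1,2$, a finite rank projection $\Pi_j$ commuting with $e^{s\cA_j}$ and a compact symmetric operator $B_j$ on $X$, with the following properties.
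\begin{itemize}
\item[(a)] The range of $\Pi_j$ lies in the $j$-th component, the eigenvalues of $\cA_j+\ell$ on it have positive real part, and $\norm{\Pi_jw}_X\leq C\norm{e^{-\kappa_0|x|}w_j}_{L^2}$.
\item[(b)] We have $1+B_j\geq c>0$. If $w$ and $g$ are continuous in time with values in $X$ and $\partial_tw=(\cA_j+\ell\Pi_j)w+g$, then
\[
\frac d{dt}\big((1+B_j)w,w\big)_X=-2\sigma(B_jw,w)_X+2\big((1+B_j)w,g\big)_X.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $V$ be the sum of $V_j$ and a finite rank operator, and let $w^k\rightharpoonup0$ in $X$. The sequence $e^{-s\cA_j^0}w^k$ tends to $0$ in $H^1_{\rm loc}$ for each $s$, and it is bounded in $L^2_{\rm loc}(\R,H^{5/2}_{\rm loc})$ by local smoothing \cite{CoSa88}. By interpolation and the decay of $R_j$, we get $Ve^{-s\cA_j^0}w^k\to0$ in $L^2_{\rm loc}(\R,X)$. Duhamel's formula then shows that
\begin{equation}\label{eq:compact}
e^{-s(\cA_j^0+V)}-e^{-s\cA_j^0}\quad\text{is compact on $X$ for every }s.
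\end{equation}
In particular, the spectrum of $e^{-\cA_j}$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. Let $\Pi_j$ be the Riesz projection for those of modulus at least $e^\sigma$, and take $\ell$ so large that the second assertion of (a) holds. The spectral radius formula on $\ker\Pi_j$ gives $\sigma'<\sigma$ such that
\begin{equation}\label{eq:growth}
\norm{e^{-s(\cA_j+\ell\Pi_j)}}_{X\to X}\leq Ce^{\sigma's}\qquad(s\geq0).
\end{equation}

The operator $\cA_j$ does not mix the components. On the component $j'$ it is skew-adjoint in $L^2$ with domain $H^2$, so its group is bounded in $H^2$. Hence $\Pi_j$ involves the $j$-th component only. The coordinates of $\Pi_jw$ in a basis of the range are $\dual{w_j}{\psi}$, for some vector $\psi$ of elements of $H^{-2}$. Since $\Pi_j$ commutes with the group,
\[
(-i\Delta-v_j\cdot\nabla+i\Omega_j-M)\psi=-V_j^{*}\psi,
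\]
where $V_j^*$ is the $L^2$-adjoint and $M$ is a real matrix with no imaginary eigenvalue. The symbol $(i(|\xi|^2-v_j\cdot\xi+\Omega_j)-M)^{-1}$ is holomorphic and $O((1+|\xi|)^{-2})$ in a strip around $\R^d$, and the coefficients of $V_j^*$ decay exponentially. Therefore $e^{\kappa_0|x|}\psi\in L^2$ for small $\kappa_0$, which completes (a).

Define $B_j$ by
\[
\big((1+B_j)w,w\big)_X:=2\sigma\int_0^\infty e^{-2\sigma s}\norm{e^{-s(\cA_j+\ell\Pi_j)}w}_X^2\,ds .
\]
This form is bounded by \eqref{eq:growth}. It is coercive because the integrand is at least $e^{-Cs}\norm w_X^2$. If $w^k\rightharpoonup0$, then $(B_jw^k,w^k)_X\to0$ by \eqref{eq:compact} and dominated convergence, so $B_j$ is compact. For smooth $w$ the identity in (b) follows by an integration by parts in $s$, and the general case follows by density.
\end{proof}

We end with standard facts on ground states, which are used for Theorem \ref{thm:2} only. As $r\to+\infty$ we have $Q_j(r)\sim c_jr^{-\frac{d-1}2}e^{-\sqrt{\omega_j}r}$ and $Q_j'/Q_j\to-\sqrt{\omega_j}$. Also $|\partial^\alpha Q_j|\leq C_\alpha Q_j$. Set $\Lambda Q_j:=Q_j+x\cdot\nabla Q_j$ and
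\begin{gather*}
S_j(w):=\tfrac12\norm{\nabla w}_{L^2}^2+\tfrac{\omega_j}2\norm w_{L^2}^2-\tfrac{\mu_j}4\norm w_{L^4}^4,\\
L_jw:=S_j''(Q_j)w=-\Delta w+\omega_jw-\mu_jQ_j^2(2w+\bar w),\qquad J_j:=-iL_j.
\end{gather*}
Then $\dual{Q_j}{\Lambda Q_j}=(1-\frac d2)m_j$ and
\begin{equation}\label{eq:kernel}
L_j(iQ_j)=L_j\nabla Q_j=0,\qquad L_j\Lambda Q_j=-2\omega_jQ_j,\qquad L_j(ixQ_j)=-2i\nabla Q_j.
\end{equation}
If $d=3$, there are $\nu_j>0$ and Schwartz functions $Y_j^\pm$ with $J_jY_j^\pm=\pm\nu_jY_j^\pm$ and $\dual{Y_j^+}{iY_j^-}=1$. If $d=1$ we put $Y_j^\pm:=0$. By \cite{We85,Kw89} and, for $d=3$, \cite{DuRo10,CoMaMe11}, we have
\begin{equation}\label{eq:coercivity}
\dual{L_jw}w\geq c\norm w_{H^1}^2\quad\text{if}\quad
\begin{cases}w\perp Q_j,\ xQ_j,\ i\Lambda Q_j,\ iY_j^\pm&(d=1,3),\\
w\perp Q_j,\ \nabla Q_j,\ iQ_j,\ \Lambda Q_j&(d=2).\end{cases}
\end{equation}
For $d=1,3$, let $X_j^c\subset H^1$ be defined by the conditions in \eqref{eq:coercivity} together with $w\perp i\nabla Q_j$. This space is a complement of the span of $iQ_j$, $\Lambda Q_j$, $\nabla Q_j$, $ixQ_j$, $Y_j^\pm$, and the projection $\Pi_j^c$ onto it commutes with $e^{sJ_j}$. On $X_j^c$, the group $e^{sJ_j}$ is unitary for the norm $\dual{L_jw}w^{1/2}$.

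If $d=1$, then $J_j$ has no eigenvalue on $X_j^c$. Indeed, let $L_\pm$ be the restrictions of $L_j$ to real and imaginary parts, and $\mathsf D:=Q_j\partial_xQ_j^{-1}$. Then $\mathsf D^2L_+L_-=(\omega_j-\partial_x^2)^2\mathsf D^2$ (see \cite{CGNT07}), so an eigenfunction of $L_+L_-$ lies in $\ker\mathsf D^2=\operatorname{span}(Q_j,xQ_j)$.

\section{Construction of the solution at distinct speeds}\label{sec:construction}

Assume that $v_\star>0$ and apply Lemma \ref{lem:lyapunov} with $\sigma:=\kappa v_\star/2$. Put $V_j^\sharp:=V_j+\ell\Pi_j$, and let $\mathcal U(t,s)$ be the propagator on $X$ of
\begin{equation}\label{eq:damped}
\partial_tw=\big(i\Delta+V_1^\sharp(t)+V_2^\sharp(t)\big)w .
\end{equation}
The following estimate is proved in Section \ref{sec:uniform}.

\begin{prop}[Uniform Estimates]\label{prop:uniform}
There exists $T_1$ such that, for $T_1\leq t\leq s$,
\[
\norm{\mathcal U(t,s)}_{X\to X}\leq Ce^{\sigma(s-t)}.
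\]
\end{prop}

The integer in Theorem \ref{thm:1} is
\begin{equation}\label{eq:n}
n:=\min\Big\{n\Big(\Phi_j,\frac{v_{j'}-v_j}{v_\star}\Big):\ j\in\{1,2\},\ \omega_j=\omega_1\Big\},
\end{equation}
so that the last sentence of the theorem follows from Lemma \ref{lem:tails}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Existence.} The function $u=R+\eps$ solves \eqref{eq:nls} if and only if
\begin{equation}\label{eq:eps}
\partial_t\eps=\big(i\Delta+V_1(t)+V_2(t)\big)\eps+\mathcal F+\mathcal N(\eps),\qquad\mathcal F_j:=i\beta|R_{j'}|^2R_j.
\end{equation}
Here $\mathcal N$ collects the terms $2i\beta R_j\Re(\bar R_{j'}\eps_{j'})$ and the terms of degree two and three. We have $\mathcal N(0)=0$ and, on the unit ball of $X$,
\[
\norm{\mathcal N(\eps)-\mathcal N(\eps')}_X\leq C\big(e^{-\kappa v_\star t}+\norm\eps_X+\norm{\eps'}_X\big)\norm{\eps-\eps'}_X .
\]
If $\omega_j=\omega_1$, then \eqref{eq:tail1} and the decay $e^{-2\kappa|x|}$ of $|\varphi_{j'}|^2$ give $\norm{\mathcal F_j}_{H^2}\leq C\rho(t)$. If $\omega_2>\omega_1$, then $\norm{\mathcal F_2}_{H^2}\leq Ce^{-\kappa'v_\star t}$ for some $\kappa'>\kappa$. Hence $\norm{\mathcal F}_X\leq C\rho(t)$.

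The function $\mathcal F_j$ is concentrated near $R_{j'}$, whereas $\Pi_j$ only sees the $j$-th component near $R_j$. Quantitatively, Lemma \ref{lem:lyapunov}(a) yields
\[
\norm{\Pi_j\cT_j^{-1}\mathcal F}_X\leq Ce^{-(\kappa+\frac{\kappa_0}2)v_\star t},\qquad
\norm{\Pi_j\cT_j^{-1}V_{j'}(t)}_{X\to X}\leq Ce^{-\kappa_0v_\star t}.
\]
Fix $\lambda\in(\kappa v_\star,(\kappa+\frac{\kappa_0}2)v_\star)$ such that, for $j=1,2$, no eigenvalue of $\cA_j$ on the range of $\Pi_j$ has real part $-\lambda$. Let $\mathcal X$ be the space of $\eps\in\mathcal C([T_0,+\infty),X)$ with finite norm $\sup_t\norm{\eps(t)}_X/\rho(t)$, and set
\[
h_j(\eps):=\Pi_j\cT_j^{-1}\big(V_{j'}(t)\eps+\mathcal F+\mathcal N(\eps)\big).
\]
On any fixed ball of $\mathcal X$, the map $\eps\mapsto e^{\lambda t}h_j(\eps)$ is bounded and Lipschitz for the supremum norm, uniformly for large $T_0$. In the range of $\Pi_j$ we solve
\[
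\dot\alpha_j=\cA_j\alpha_j+h_j(\eps),
\]
integrating from $T_0$ the modes whose eigenvalue has real part less than $-\lambda$, and from $+\infty$ the others. Then $\eps\mapsto e^{\lambda t}\alpha_j$ is uniformly bounded and Lipschitz as well. Define
\[
\Psi(\eps)(t):=-\int_t^{+\infty}\mathcal U(t,s)\Big(\mathcal F+\mathcal N(\eps)-\ell\sum_{j=1,2}\cT_j\alpha_j\Big)(s)\,ds .
\]
Since $\sigma<\kappa v_\star$, we have $\int_t^\infty e^{\sigma(s-t)}\rho(s)ds\leq C\rho(t)$. By Proposition \ref{prop:uniform}, $\norm{\Psi(0)}_{\mathcal X}\leq K$ with $K$ independent of $T_0$. On the ball of radius $2K$, the Lipschitz constant of $\Psi$ is at most $C\sup_{t\geq T_0}(e^{-\kappa v_\star t}+e^{-\lambda t}/\rho(t))$. For large $T_0$, the map $\Psi$ therefore has a fixed point $\eps$ in this ball.

This function solves \eqref{eq:eps} with the additional term $\ell\sum_j\cT_jr_j$ on the right, where $r_j:=\Pi_j\cT_j^{-1}\eps-\alpha_j$. We apply $\Pi_j\cT_j^{-1}$, which annihilates the component $j'$, and find $\dot r_j=(\cA_j+\ell)r_j$. Since $r_j(t)\to0$, Lemma \ref{lem:lyapunov}(a) forces $r_j=0$. So $\eps$ solves \eqref{eq:eps}, and (i) is proved.

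\emph{Lower bound and necessity.} Now let $v_\star\geq0$, and let $u=R+\eps$ be any multi-speed solitary wave. For large times,
\[
\norm[\big]{i\partial_t\eps_j+\Delta\eps_j+\beta|R_{j'}|^2R_j}_{L^2}\leq C\norm\eps_{H^1\times H^1}.
\]
Take $\chi\in\mathcal C_c^\infty((0,1)\times\R^d)$ and integrate against $e^{-i\vartheta_j(s,x)}\chi(s-t,x-v_{j'}s-x_{j'})$. After moving the derivatives onto the test function, we get
\begin{multline*}
\abs*{\iint\chi(s,y)|\varphi_{j'}(y)|^2\varphi_j\big((v_{j'}-v_j)(t+s)+x_{j'}-x_j+y\big)\,dy\,ds}\\
\leq C_\chi\sup_{[t,t+1]}\norm\eps_{H^1\times H^1}.
\end{multline*}
If $v_\star=0$, the left-hand side does not depend on $t$. It is positive for some $\chi$, since by unique continuation $\varphi_j$ vanishes on no open set. This contradicts $\eps\to0$. If $v_\star>0$, choose $j$ realizing the minimum in \eqref{eq:n}. By \eqref{eq:tail2}, the left-hand side divided by $\rho(t)$ converges. The limit is positive for some $\chi$, since $\pi$ vanishes on no open set. This proves (ii).
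\end{proof}

\section{Uniform estimates}\label{sec:uniform}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Up to a phase, $\cT_j(t)^{-1}\cT_{j'}(t)$ is a translation by a vector of length $v_\star t$. Let $K_j$ be compact, and let $K_{j'}$ be either compact or equal to $V_{j'}^\sharp$. If $(w^k)$ is bounded in $X$ and $t_k\to+\infty$, then $\cT_j(t_k)^{-1}\cT_{j'}(t_k)K_{j'}w^k\rightharpoonup0$. Consequently
\begin{equation}\label{eq:decouple}
\norm{K_j(t)K_{j'}(t)}_{X\to X}\to0\qquad\text{as }t\to+\infty.
\end{equation}
Consider the quadratic form
\[
\mathcal Q(t,w):=\norm w_X^2+(B_1(t)w,w)_X+(B_2(t)w,w)_X .
\]
The operator $K_1:=(1+B_1)^{1/2}-1$ is compact. By \eqref{eq:decouple},
\[
1+B_1(t)+B_2(t)=(1+K_1(t))(1+B_2(t))(1+K_1(t))+o(1)
\]
in operator norm. Hence $c\norm w_X^2\leq\mathcal Q(t,w)\leq C\norm w_X^2$ for large $t$.

Let $w$ solve \eqref{eq:damped}. Lemma \ref{lem:lyapunov}(b), applied to $\cT_j^{-1}w$, gives
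\[
\frac d{dt}\big((1+B_j(t))w,w\big)_X=-2\sigma(B_j(t)w,w)_X+2\big((1+B_j(t))w,V_{j'}^\sharp(t)w\big)_X.
\]
We add these two identities and subtract $\frac d{dt}\norm w_X^2=2(w,(V_1^\sharp(t)+V_2^\sharp(t))w)_X$. The result is
\[
\frac d{dt}\mathcal Q+2\sigma\mathcal Q=2\sigma\norm w_X^2+2\sum_{j=1,2}\big(w,B_j(t)V_{j'}^\sharp(t)w\big)_X .
\]
By \eqref{eq:decouple}, the right-hand side is nonnegative for $t\geq T_1$ if $T_1$ is large. So $e^{2\sigma t}\mathcal Q(t,w(t))$ is nondecreasing on $[T_1,+\infty)$, which gives the estimate.
\end{proof}

\section{Solitary waves with the same speed}\label{sec:equal}

In this section $d\in\{1,3\}$. We define $\Sigma$ as the set of $\beta\neq0$ for which at least one of the following occurs:
\begin{itemize}
\item $H_1$ or $H_2$ is not invertible;
\item $b=0$;
\item for some $j$, the number $i(\lambda^+-\lambda^-)$ is an eigenvalue of $J_{j'}$ on $X_{j'}^c$, where $\lambda^-$ is a negative eigenvalue of $H_j$, and $\lambda^+$ is $0$ or a positive eigenvalue of $H_j$.
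\end{itemize}
The third case is void if $d=1$. Numerically assisted work indicates that it is void for $d=3$ too (see \cite{MaSi11}), but we do not rely on this.

\begin{lem}[Effective Coupling]\label{lem:sigma}
The set $\Sigma$ is countable and contained in $[\beta_\star,+\infty)$. For $\beta<\beta_\star$, $b$ has the sign of $\beta$. If $\omega_1<\omega_2$, then $b$ changes sign infinitely often as $\beta\to+\infty$.
\end{lem}

\begin{proof}
By the Birman--Schwinger principle, a given number below $\omega_j$ is an eigenvalue of $H_j$ only for countably many $\beta$. This covers the first case.

Let $\omega_1<\omega_2$. Set $K:=Q_2(-\Delta+\omega_1)^{-1}Q_2$, which is compact, positive and injective, and let $h$ be $Q_2e^{\kappa\ee\cdot x}$ normalized in $L^2$. Since $Q_2H_1^{-1}Q_2=K(1-\beta K)^{-1}$, formula \eqref{eq:b} reads
\[
b=\beta\dual{(1-\beta K)^{-1}h}h .
\]
So $b$ is meromorphic in $\beta$, with simple positive poles, and has the sign of $\beta$ when $H_1>0$. In particular its zeros are isolated. There are infinitely many poles. Otherwise $h$ would be a finite sum of eigenfunctions, hence in the range of $K$, and $e^{\kappa\ee\cdot x}$ would belong to $H^2$.

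It remains to treat the third case for $d=3$. The operator $J_{j'}$ has countably many eigenvalues on $X^c_{j'}$, so we may fix $\nu=\lambda^+-\lambda^->0$. The case $\lambda^+=0$ is covered by the first sentence of the proof. Otherwise $\lambda^+=\omega_j-k^2$ with $k\geq0$, since $H_j$ has no eigenvalue above $\omega_j$.

Let $G^k(x):=e^{-k|x|}/(4\pi|x|)$. The operator $w\mapsto Q_{j'}G^k*(Q_{j'}w)$ is compact and analytic in $k$ for $\Re k>-\kappa$. For $k\geq0$, its restriction to the radial multiples of a fixed spherical harmonic has simple positive eigenvalues. We thus obtain countably many branches $1/\beta_a(k)$, each analytic near $[0,+\infty)$. The couplings in question satisfy
\[
\beta=\beta_a(k)=\beta_{a'}\big(\sqrt{k^2+\nu}\big)
\]
for some $a,a'$. The second equality holds for countably many $k$, unless it holds identically. In that event $\beta_a$ is even near $0$. For small $k>0$ and $\beta=\beta_a(\pm k)$, the regular solution $\phi$ of $(-\Delta+k^2-\beta Q_{j'}^2)\phi=0$ in the corresponding sector then satisfies $\phi=G^{\pm k}*(\beta Q_{j'}^2\phi)$ for both signs. Hence $\phi=c_\pm\phi_\pm+O(e^{-\kappa r})$, where $\phi_\pm\sim e^{\mp kr}/r$ are free solutions. This forces $c_+=c_-=0$. But a nonzero solution of the radial equation cannot be $O(e^{-\kappa r})$ when $k<\kappa$.
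\end{proof}

From now on $\beta\notin\Sigma$. The functional
\[
\mathcal S(u):=\sum_{j=1,2}\big(S_j(u_j)-S_j(Q_j)\big)-\frac\beta2\int|u_1|^2|u_2|^2
\]
is conserved by \eqref{eq:nls}. Consider a solution with $\norm{u_j}_{L^2}^2=m_j$ which, on some interval, is close in $H^1\times H^1$ to two distant ground states. By the implicit function theorem there are $\mathcal C^1$ parameters $\theta_j,y_j$ such that
\begin{equation}\label{eq:modulation}
u_j=e^{i\theta_j}(\tQ_j+\eps_j),\qquad\dual{\eps_j}{(x-y_j)\tQ_j}=0,\qquad\dual{\eps_j}{i\widetilde{\Lambda Q_j}}=0.
\end{equation}
A tilde on $Q_j$, $\Lambda Q_j$, $Y_j^\pm$ or $L_j$ denotes translation by $y_j$. For an equal-speed pair, the changes in the parameters of \eqref{eq:pair} and the norms $\norm{\eps_j}_{H^1}$ are $O(\delta)$. We set
\begin{gather*}
D:=|y_1-y_2|,\quad\ee:=\frac{y_1-y_2}D,\quad U:=U(D),\quad N:=\big(\norm\eps_{H^1\times H^1}^2+U\big)^{1/2},\\
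v_j:=-\frac4{m_j}\dual{\eps_j}{i\nabla\tQ_j},\quad a_j^\pm:=\dual{\eps_j}{i\tilde Y_j^\mp},\quad a^\pm:=(a_1^\pm,a_2^\pm),\quad a:=(a^+,a^-).
\end{gather*}
Thus $v_j$ now stands for an instantaneous speed, and $a=0$ if $d=1$. The symbol $o(\cdot)$ refers to the limit $N\to0$, which implies $D\to+\infty$, and is uniform in the solution. The next result is proved in Section \ref{sec:reduced}.

\begin{prop}[Reduced Dynamics]\label{prop:reduced}
Let $\tau\in(0,1)$. As long as $N$ is small enough, depending on $\tau$, there are $\mathcal C^1$ functions of time $p=\ee\cdot(v_1-v_2)+O(N^2)$ and $z$, with $z$ vector-valued, $|z|\leq CN$, and $z=0$ if $\beta<\beta_\star$, such that
\begin{gather}
U'(D)=-(2\kappa+o(1))U,\quad|\mathcal S|\leq CN^2,\quad U\leq C\big(\norm\eps_{H^1\times H^1}^2+|\mathcal S|\big),\label{eq:R0}\\
N^2\leq C\big(\max(b,0)\,U+|\mathcal S|+|z|^2+|a|^2\big),\label{eq:R1}\\
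\dot y_j=v_j+o(N),\qquad\dot D=p+o(N),\qquad\dot a_j^\pm=\pm\nu_ja_j^\pm+o(N),\label{eq:R2}\\
\dot p=-\frac{4\kappa b}mU+o(N^2),\label{eq:R3}\\
\abs*{\frac d{dt}|z|}\leq\tau N^2+C|a|N\quad\text{almost everywhere}.\label{eq:R4}
\end{gather}
The constant $C$ does not depend on $\tau$.
\end{prop}

If $b>0$, we put $c_0:=2\sqrt{b/m}$ and $\Xi:=p/\sqrt U$. Whenever $N/\sqrt U$ is bounded, \eqref{eq:R0}, \eqref{eq:R2} and \eqref{eq:R3} give
\begin{equation}\label{eq:riccati}
\dot\Xi=\kappa\sqrt U\big(\Xi^2-c_0^2+o(1)\big),\qquad\frac d{dt}U^{-1/2}=\kappa\Xi+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
We let the waves fall towards each other from a distance $D_0$ to a fixed large distance $L$. Then we reverse time and let $D_0\to+\infty$.

Let $U_0:=U(D_0)$, $y_1=D_0\ee$, $y_2=0$, $v_1^0=-c_0\sqrt{U_0}\,\ee$ and $v_2^0=0$. For $\xi\in\R^2$ with $|\xi|\leq2\tau\sqrt{U_0}$, consider the solution with data
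\[
u_j(0)=\sigma_j\Big(\tQ_j+\frac i2v_j^0\cdot(x-y_j)\tQ_j+\xi_j\tilde Y_j^+\Big),
\]
where $\sigma_j=1+O(U_0)$ is chosen so that $\norm{u_j}_{L^2}^2=m_j$. At $t=0$ the conditions \eqref{eq:modulation} hold with $\theta_j=0$, and $\Xi=-c_0+o(1)$. If $d=3$, then $a^+=\xi+O(U_0)$ and $a^-=O(U_0)$. Moreover $N+|z|\leq C_0\sqrt{U_0}$ and $|\mathcal S|\leq C_0U_0$, with $C_0$ independent of $\tau$ and $D_0$.

Let $T_\xi\geq0$ be the first time at which $D=L$ or $|a^+|\geq\tau\sqrt U$. We claim that, for suitable constants $K$, $\tau$, $L$ chosen in this order, the following holds on $[0,T_\xi]$:
\begin{equation}\label{eq:bootstrap}
N\leq K\sqrt U,\qquad|z|\leq2C_0\sqrt U,\qquad|\Xi+c_0|\leq\frac{c_0}2,\qquad|a^-|\leq\tau\sqrt U .
\end{equation}
Suppose that \eqref{eq:bootstrap} holds on $[0,t]\subset[0,T_\xi]$. By \eqref{eq:riccati},
\begin{equation}\label{eq:fall}
-2\kappa c_0\leq\frac d{dt}U^{-1/2}\leq-\frac{\kappa c_0}4 .
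\end{equation}
So $U$ increases and $\int_0^tU\leq C\sqrt{U(D(t))}$. By \eqref{eq:R1}, we have $N\leq\frac K2\sqrt U$ if $K$ is large in terms of $C_0$. By \eqref{eq:R4}, we have $|z|\leq(C_0+CK^2\tau)\sqrt U\leq\frac32C_0\sqrt U$ if $\tau$ is small. For large $L$, \eqref{eq:riccati} shows that $\dot\Xi$ points inwards at both ends of the interval allowed for $\Xi$. Finally, \eqref{eq:R2} gives
\begin{equation}\label{eq:transverse}
\pm\frac d{dt}\big(|a^\pm|^2-\tau^2U\big)>0\qquad\text{when }|a^\pm|=\tau\sqrt U .
\end{equation}
Hence no inequality in \eqref{eq:bootstrap} can become an equality, and the claim follows. By \eqref{eq:fall}, $T_\xi$ is finite.

There is a $\xi$ for which $D(T_\xi)=L$. This is clear if $d=1$. If $d=3$ and there is none, then $T_\xi$ is continuous in $\xi$ by \eqref{eq:transverse}, and it vanishes on the boundary of the disc. Then $\xi\mapsto a^+(T_\xi)$ is continuous, has no zero, and equals $\xi+O(U_0)$ on the boundary. This contradicts Brouwer's theorem.

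For this $\xi$, consider the solution $\bar u(T_\xi-t,\cdot+y_2(T_\xi))$ on $[0,T_\xi]$. By \eqref{eq:bootstrap} and \eqref{eq:fall}, it satisfies $N\leq C/(1+t)$ and $|y_j|\leq C(1+t)$, with $C$ independent of $D_0$. Also $T_\xi\to+\infty$ as $D_0\to+\infty$. These solutions are bounded in $L^\infty_tH^1\cap W_t^{1,\infty}H^{-1}$. Along a sequence $D_0\to+\infty$ they converge in $\mathcal C_{\rm loc}([0,+\infty),L^2_{\rm loc})$, and weakly in $H^1$ at each time. The limit is a solution bounded in $H^1\times H^1$, and by uniqueness it is continuous with values in that space. For each $t$ we extract a limit of the parameters and use weak lower semicontinuity. This gives \eqref{eq:pair} with $\delta(t)\leq C/(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii) for $d\neq2$]
By the conservation laws, an equal-speed pair has $\norm{u_j}_{L^2}^2=m_j$ and $\mathcal S=0$. Since $N\to0$, Proposition \ref{prop:reduced} applies for large $t$, whatever $\tau$ is.

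We first show that $|a|=o(N)$. Let $Z^2:=U+|z|^2$, so that $N\leq C(Z+|a|)$ and $|\frac d{dt}Z^2|\leq CN^3$. Fix a small $\eta>0$ and put
\[
E^\pm:=|a^\pm|^2-\eta(Z^2+|a^\mp|^2).
\]
At a large time at which $E^\pm\geq0$, we have $N\leq C_\eta|a^\pm|$, and hence $\pm\dot E^\pm\geq c|a^\pm|^2>0$ by \eqref{eq:R2}. As $E^+\to0$, it follows that $E^+<0$ for large $t$. Likewise, either $E^-<0$ for all large $t$, or $E^-\geq0$ for all large $t$. In the second case \eqref{eq:R2} shows that $a^-$, and so $N$, decays exponentially. Then $D$ is bounded, which is excluded. Since $\eta$ is arbitrary, $|a|=o(N)$. Therefore, for large $t$,
\begin{equation}\label{eq:centre}
N^2\leq C\big(\max(b,0)\,U+|z|^2\big),\qquad|z(t)|\leq2\tau\int_t^\infty N^2 .
\end{equation}

We next show that $b>0$ and $N\leq C\sqrt U$. If $\beta<\beta_\star$ this is immediate, since $z=0$ and $N>0$. Otherwise $\delta=O(1/t)$, so $N=O(1/t)$ by \eqref{eq:R0}. Let $K(t):=\sup_{s\geq t}sN(s)$, so that $0<K(t)\leq K_0$ and $t|z(t)|\leq2\tau K_0K(t)$. If $b<0$, then \eqref{eq:centre} gives $K(t)\leq C\tau K_0K(t)$, which is absurd for small $\tau$. So $b>0$. For small $\tau$ we then have
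\[
\frac d{dt}U^{-1/2}\leq CNU^{-1/2}\leq C+\frac1{2t}U^{-1/2}.
\]
Hence $U^{-1/2}\leq Ct$, and $N\leq K_0/t\leq C\sqrt U$.

Now $\Xi$ is bounded and satisfies \eqref{eq:riccati}. We have $\int^\infty\sqrt U=+\infty$, because $D\to+\infty$ and $|\dot D|\leq C\sqrt U$. The first equation in \eqref{eq:riccati} then shows that $\Xi$ tends to $c_0$ or to $-c_0$. Since $U\to0$, the second equation excludes $-c_0$ and gives $U^{-1/2}\sim\kappa c_0t$. By the first relation in \eqref{eq:R0}, changing $y_j$ by $O(\delta)$ does not affect this. We have proved \eqref{eq:law}.
\end{proof}

\section{The reduced dynamics}\label{sec:reduced}

Let $q(r):=(1+r)^{-\frac{d-1}2}e^{-\kappa r}$ and $q:=q(D)$. Note that $\tQ_1\tQ_2\leq Cq$ pointwise. We write $f=O_j(r)$ if $r^{-1}f(\cdot+y_j)$ stays in a fixed compact subset of $L^2$. For example, $\tQ_j^2\eps_k=O_j(N)$ by Rellich's theorem. Since $D\to+\infty$,
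\begin{equation}\label{eq:far}
\dual{O_1(r)}{O_2(r')}=o(rr'),\qquad\norm{\tQ_j\,O_{j'}(r)}_{L^2}=o(r).
\end{equation}
With $\tilde H_j:=-\Delta+\omega_j-\beta\tQ_{j'}^2$, we introduce the real-valued functions
\[
f_j:=\beta\tQ_{j'}^2\tQ_j,\qquad f_j^\flat:=\beta\tQ_{j'}^2\nabla\tQ_j,\qquad g_j:=\tilde H_j^{-1}f_j,\qquad g_j^\flat:=\tilde H_j^{-1}f_j^\flat .
\]

\begin{lem}[Interaction]\label{lem:interaction}
Let $d\leq3$, and assume that $H_1$ and $H_2$ are invertible. The four functions above are $O_{j'}(q)$, and their $H^1$-norms are $O(q)$. As $D\to+\infty$, we have $q^2\leq CU$, $U'=-(2\kappa+o(1))U$, and
\begin{align}
\beta U+\dual{f_1}{g_1}+\dual{f_2}{g_2}&=bU+o(U),\label{eq:I1}\\
\beta U'\ee-2\dual{f_1^\flat}{g_1}+2\dual{f_2^\flat}{g_2}&=-2\kappa bU\ee+o(U).\label{eq:I2}
\end{align}
\end{lem}

\begin{proof}
Put the origin at $y_2$. Since $|x-D\ee|\geq D-\ee\cdot x$, we have
\begin{equation}\label{eq:dominate}
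\tQ_1(x)\leq C(1+|x|)e^{\kappa\ee\cdot x}q .
\end{equation}
This bound and its analogue for $\tQ_2$ around $y_1$ give the first assertion. Locally uniformly in $x$, we have $\tQ_1/q\to c_1e^{\kappa\ee\cdot x}$ and $\nabla\tQ_1/\tQ_1\to\kappa\ee$.

Let $\omega_1<\omega_2$. By dominated convergence, $U\sim c_1^2q^2\norm{Q_2e^{\kappa\ee\cdot x}}_{L^2}^2$ and $U'\sim-2\kappa U$. In $L^2$ we have $f_1/q\to c_1\beta Q_2^2e^{\kappa\ee\cdot x}$ and $f_1^\flat=\kappa\ee f_1+o(q)$, while $f_2$ and $f_2^\flat$ are $o(q)$. Then \eqref{eq:I1} and \eqref{eq:I2} follow from \eqref{eq:b}.

Let $\omega_1=\omega_2$. Since $d\leq3$, we have $\int Q_2^2e^{2\kappa\ee\cdot x}=+\infty$, so $q^2=o(U)$ by Fatou's lemma. All the scalar products in \eqref{eq:I1} and \eqref{eq:I2} are thus $o(U)$. By \eqref{eq:dominate}, a fixed ball and the complement of a fixed cone around $\ee$ each contribute $O(q^2)$ to $U$. So the measure $U^{-1}\tQ_1^2Q_2^2dx$ concentrates where $|x|$ is large and $x/|x|$ is close to $\ee$. Therefore $U'=\int\tQ_1^2\,\ee\cdot\nabla Q_2^2\sim-2\kappa U$, and the result follows with $b=\beta$.
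\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduced}]
We use the notation $\eta_j:=\eps_j-g_j$ and $\varrho_j:=|u_j|^2-\tQ_j^2=2\tQ_j\Re\eps_j+|\eps_j|^2$. By Lemma \ref{lem:interaction}, $N^2$ is comparable to $\norm\eta_{H^1\times H^1}^2+U$. Let $\chi_1,\chi_2$ be fixed smooth functions of $(x-y_1)/D$, constant for $|x-y_1|\geq D/2$, such that $\chi_1^2+\chi_2^2=1$ and $\chi_j=1$ on $B(y_j,D/4)$. Their derivatives in $x$, and their first derivative in $t$, are $O(1/D)$.

\emph{Step 1: modulation equations.} We insert \eqref{eq:modulation} in \eqref{eq:nls}. Differentiating the orthogonality conditions gives first $|\dot y_j|+|\dot\theta_j-\omega_j|\leq CN$. With remainders measured in $L^2$, the equation for $\eps_j$ is then
\[
i\partial_t\eps_j=\tilde L_j\eps_j-\beta\tQ_{j'}^2\eps_j-f_j+(\dot\theta_j-\omega_j)\tQ_j+i\dot y_j\cdot\nabla\tQ_j+O(N^2).
\]
We use it in two forms, adapted to $y_j$ and to $y_{j'}$ respectively:
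\begin{align}
\partial_t\eps_j&=-i\tilde L_j\eps_j-i(\dot\theta_j-\omega_j)\tQ_j+\dot y_j\cdot\nabla\tQ_j+O_{j'}(N)+O(N^2),\label{eq:E1}\\
i\partial_t\eps_j&=\tilde H_j\eps_j-f_j+O_j(N)+O(N^2).\label{eq:E2}
\end{align}
The mass constraint gives $\dual{\eps_j}{\tQ_j}=O(N^2)$. We pair \eqref{eq:E1} with $(x-y_j)\tQ_j$, $i\widetilde{\Lambda Q_j}$, $i\nabla\tQ_j$ and $i\tilde Y_j^\mp$, and use \eqref{eq:kernel} and \eqref{eq:far}. We obtain
\begin{equation}\label{eq:parameters}
\dot y_j=v_j+o(N),\quad\dot\theta_j=\omega_j+o(N),\quad\dot v_j=o(N),\quad\dot a_j^\pm=\pm\nu_ja_j^\pm+o(N).
\end{equation}

\emph{Step 2: the action.} Let $\mathcal H_j(w):=\dual{(\tilde L_j-\beta\tQ_{j'}^2)w}w$. Since $\int\varrho_1\varrho_2=O(N^3)$, we have
\begin{equation}\label{eq:action}
\mathcal S=-\frac\beta2U+\sum_{j=1,2}\Big(\frac12\mathcal H_j(\eps_j)-\dual{f_j}{\eps_j}\Big)+O(N^3).
\end{equation}
As $\beta\neq0$ and $\norm{f_j}_{L^2}\leq C\sqrt U$, this completes \eqref{eq:R0}. By \eqref{eq:far}, $(\tilde L_j-\beta\tQ_{j'}^2)g_j=f_j+o(q)$ in $L^2$. Completing the square and using \eqref{eq:I1}, we get
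\[
\mathcal S=-\frac b2U+\frac12\mathcal H_1(\eta_1)+\frac12\mathcal H_2(\eta_2)+o(N^2).
\]
Moreover,
\[
\mathcal H_j(\eta_j)=\dual{\tilde L_j(\chi_j\eta_j)}{\chi_j\eta_j}+\dual{\tilde H_j(\chi_{j'}\eta_j)}{\chi_{j'}\eta_j}+o(N^2).
\]
The scalar products of $\chi_j\eta_j$ with the translates of the functions in \eqref{eq:coercivity} are $O(|a|)+o(N)$. Let $(\phi_{jk})_k$ be a real orthonormal basis of eigenfunctions of the negative subspace of $H_j$, which is finite-dimensional, and trivial if $\beta<\beta_\star$. Put
\[
\zeta_{jk}:=\int\eta_j\,\phi_{jk}(\cdot-y_{j'})\in\CC .
\]
By \eqref{eq:coercivity} and the invertibility of $H_j$,
\[
\mathcal H_j(\eta_j)\geq c\norm{\eta_j}_{H^1}^2-C(|\zeta|^2+|a|^2)+o(N^2).
\]
Since $b\neq0$, this proves \eqref{eq:R1} for any $z$ such that $z=\zeta+o(N)$.

\emph{Step 3: the force.} Let $P(w):=\Im\int\bar w\nabla w$. Then $P(u_j)=\frac{m_j}2v_j+O(N^2)$, and $\mathcal P:=P(u_1)+P(u_2)$ is constant. From \eqref{eq:nls},
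\[
\frac d{dt}P(u_1)=\beta\int|u_1|^2\nabla|u_2|^2=\beta U'\ee+\beta\int\varrho_1\nabla\tQ_2^2-\beta\int\varrho_2\nabla\tQ_1^2+O(N^3).
\]
The two integrals on the right are of order $N^2$, and we remove them by corrections. We apply the local momentum identity to \eqref{eq:E2}. The terms that contain a derivative of $\chi_{j'}$ are $O(N^2/D)$, and $\chi_{j'}O_j(N)=o(N)$ in $L^2$. Hence
\begin{align*}
\frac d{dt}\Im\int\chi_{j'}\bar\eps_j\nabla\eps_j&=-2\dual{\beta\tQ_{j'}^2\eps_j+f_j}{\nabla\eps_j}+o(N^2)\\
&=\beta\int\varrho_j\nabla\tQ_{j'}^2+2\dual{f_j^\flat}{\eps_j}+o(N^2).
\end{align*}
Since $\norm{\partial_tg_j^\flat}_{L^2}\leq CqN$, \eqref{eq:E2} and \eqref{eq:far} also give
\[
\frac d{dt}\dual{i\eps_j}{g_j^\flat}=\dual{f_j^\flat}{\eps_j-g_j}+o(N^2).
\]
So the quantity $\Gamma_j:=\Im\int\chi_{j'}\bar\eps_j\nabla\eps_j-2\dual{i\eps_j}{g_j^\flat}$, which is $O(N^2)$, satisfies
\[
\dot\Gamma_j=\beta\int\varrho_j\nabla\tQ_{j'}^2+2\dual{f_j^\flat}{g_j}+o(N^2).
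\]
By \eqref{eq:I2}, the derivative of $P(u_1)-\Gamma_1+\Gamma_2$ is $-2\kappa bU\ee+o(N^2)$. We define
\[
p:=\ee\cdot\Big(\frac2m\big(P(u_1)-\Gamma_1+\Gamma_2\big)-\frac2{m_2}\mathcal P\Big).
\]
The vector in parentheses is $v_1-v_2+O(N^2)$, and $|\dot\ee|\leq CN/D$. This proves \eqref{eq:R3} and, with \eqref{eq:parameters}, also \eqref{eq:R2}.

\emph{Step 4: the negative modes.} Fix $j$, and use coordinates centered at $y_{j'}(t)$. Let $\phi=\phi_{jk}$, with $H_j\phi=\lambda\phi$ and $\lambda<0$. The functions $\phi$ and $\nabla\phi$ decay at an exponential rate larger than $\kappa$. By \eqref{eq:dominate} and its analogue, we have in $L^1\cap L^\infty$
\begin{equation}\label{eq:phi}
\tQ_j(|\phi|+|\nabla\phi|)=O(q),\qquad\tQ_j^2\phi=o(q).
\end{equation}
Write $w:=e^{-i\theta_j}u_j=W+\eta_j$, with $W:=\tQ_j+g_j$. Then $H_jW=\mu_j\tQ_j^3$, so that
\[
\zeta_{jk}=\int w\phi-\frac{\mu_j}\lambda\int\tQ_j^3\phi .
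\]
The exact equation for $w$ is
\[
i\partial_tw=H_jw+(\dot\theta_j-\omega_j)w+i\dot y_{j'}\cdot\nabla w-\mu_j|w|^2w-\beta\varrho_{j'}w .
\]
By \eqref{eq:phi}, both $\int(|w|^2w-\tQ_j^3)\phi$ and $\frac d{dt}\int\tQ_j^3\phi$ are $o(N^2)$. Let $h:=\Pi_{j'}^c\eps_{j'}$ and $v:=v_{j'}$. By \eqref{eq:modulation} and the mass constraint, $\eps_{j'}=h+\frac i2v\cdot xQ_{j'}+O(|a|+N^2)$. Together with \eqref{eq:parameters}, this gives
\begin{equation}\label{eq:zeta}
\dot\zeta_{jk}=-i\lambda\zeta_{jk}+i\mathfrak r(h,v;W+\eta_j)+O(|a|N)+o(N^2),
\end{equation}
where
\[
\mathfrak r(h,v;f):=\int\big(2\beta Q_{j'}\phi\Re h+iv\cdot\nabla\phi\big)f .
\]
Decompose $\eta_j=\sum_l\zeta_{jl}\phi_{jl}+\eta^+$. The sum contributes $i\sum_lM_{kl}\zeta_{jl}$ to \eqref{eq:zeta}, where $M$ is a Hermitian matrix of size $O(N)$. The rest is $ir(0)$, where
\[
r(s):=e^{i\lambda s}\,\mathfrak r\big(e^{sJ_{j'}}h,v;W+e^{-isH_j}\eta^+\big).
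\]

We claim that for each $\tau'>0$ there is a $T>0$, independent of the solution and of $t$, such that
\begin{equation}\label{eq:mean}
\abs*{\frac1T\int_0^Tr(s)\,ds}\leq\tau'N^2 .
\end{equation}
To see this, regard $\mathfrak r(h,v;W+\eta^+)$ as a bilinear form in $(h,v)\in X_{j'}^c\oplus\R^d$ and $(q,\eta^+)\in\CC\oplus\mathbf 1_{(0,\infty)}(H_j)L^2$, with $W/q$ as a parameter. By Rellich's theorem, Lemma \ref{lem:interaction} and \eqref{eq:phi}, these forms are compact and stay in a norm-compact set. Both variables evolve under unitary groups, which are trivial on $\R^d$ and $\CC$. By approximation, it suffices to treat one fixed form of rank one.

Such a form is the scalar product with a fixed vector of the complexified tensor product of the two spaces. Consider the tensor product of the two groups, multiplied by $e^{i\lambda s}$. Its eigenfrequencies are $\lambda+\nu-\lambda^+$, where $\nu=0$ or $i\nu$ is an eigenvalue of $J_{j'}$ on $X_{j'}^c$, and $\lambda^+$ is $0$ or a positive eigenvalue of $H_j$. None of them vanishes, because $\lambda<0$ and $\beta\notin\Sigma$. By von Neumann's mean ergodic theorem, the time averages of the fixed vector tend to $0$ in norm. This proves \eqref{eq:mean}.

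Fix this $T$ and put $\mathfrak n:=\int_0^T(1-s/T)r(s)ds=O(N^2)$. By \eqref{eq:E1} and \eqref{eq:E2},
\[
\partial_th=J_{j'}h+\Pi_{j'}^c\big(O_j(N)+O(N^2)\big),\qquad\partial_t\eta_j=-iH_j\eta_j+O_j(N)+O(N^2).
\]
Both groups are strongly continuous on $L^2$, and bounded on $H^1$ for $0\leq s\leq T$. So the $L^2$-gradients of $\mathfrak n$ with respect to $\eps_{j'}$ and $\eta_j$ are $O_{j'}(N)$. By \eqref{eq:far}, the remainders above contribute $o(N^2)$ to $\dot{\mathfrak n}$. The same is true of $\dot v=o(N)$, and the motion of $W$ contributes $O(qN^2)$. Consequently,
\begin{align*}
\dot{\mathfrak n}&=\int_0^T\Big(1-\frac sT\Big)(\partial_s-i\lambda)r(s)\,ds+o(N^2)\\
&=-i\lambda\mathfrak n-r(0)+\frac1T\int_0^Tr(s)\,ds+o(N^2).
\end{align*}
We define $z_{jk}:=\zeta_{jk}+i\mathfrak n$. By \eqref{eq:zeta} and \eqref{eq:mean},
\[
\abs[\Big]{\dot z_{jk}+i\lambda z_{jk}-i\sum_lM_{kl}z_{jl}}\leq\tau'N^2+C|a|N+o(N^2).
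\]
Since $\lambda$ is real and $M$ is Hermitian, the corresponding terms do not change $|z|$. Taking $\tau'$ to be a small multiple of $\tau$, we obtain \eqref{eq:R4}.
\end{proof}

\section{Nonexistence in dimension two}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii) for $d=2$]
Suppose that $u$ is an equal-speed pair as in the statement. In dimension two, the ground states have zero energy and their mass does not depend on the frequency. So the total energy $\mathcal E$ of $u$ is zero. We first show that $u_j=e^{i\theta_j}(\tQ_j+\eps_j)$, where $\tQ_j$ is a ground state centered at $y_j(t)$ with frequency $\omega_j(t)\to\omega_j$, and that there is a continuous function $N\to0$ with
\begin{equation}\label{eq:average}
\norm\eps_{H^1\times H^1}^2+\int\tQ_1^2\tQ_2^2\leq N^2,\qquad\int_t^\infty N^2\leq\frac Ct .
\end{equation}
If $\delta=O(1/t)$, we keep the parameters of \eqref{eq:pair} and take $N=C/t$. Indeed, the expansion \eqref{eq:action} uses neither orthogonality nor the invertibility of $H_j$, and it gives $U\leq C\delta^2$.

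If $\beta<\beta_\star$, we modulate $\theta_j$, $y_j$ and $\omega_j(t)$ so that $\eps_j$ is orthogonal to $i\tQ_j$, $\nabla\tQ_j$ and $\widetilde{\Lambda Q_j}$. We define $U$, $N$, $\mathcal S$ and the objects of Section \ref{sec:reduced} with the frequencies $\omega_j(t)$, using the smaller one in $q$. We still have $\mathcal S=0$, and $|\dot y_j|+|\dot\theta_j-\omega_j(t)|+|\dot\omega_j|\leq CN$. Since the frequencies converge, the proof of Lemma \ref{lem:interaction} is unchanged. Step 2 applies with the second line of \eqref{eq:coercivity} and with no negative modes. It gives $b>0$ and $N^2\leq CU$.

Step 3 uses only \eqref{eq:E2} and the above bound on the parameters. The new term $\dot\omega_j\partial_\omega\tQ_j$ in \eqref{eq:E2} is $O_j(N)$, and $\norm{\partial_tg_j^\flat}_{L^2}\leq CDqN=o(N)$. So \eqref{eq:R3} holds, with $|p|\leq CN$. Integrating it gives $I(t):=\int_t^\infty N^2\leq CN(t)$. Thus $I^2\leq-C\dot I$, and \eqref{eq:average} follows.

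We now show that \eqref{eq:average} is incompatible with the virial identity. Fix a large $T_0$. By the Cauchy--Schwarz inequality on dyadic intervals, $\int_{T_0}^TN\leq C\log T$. There are arbitrarily large $T$ with $N(T)\leq C/T$. For these $T$, the lower bound $\int\tQ_1^2\tQ_2^2\geq e^{-C|y_1-y_2|}$ gives
\begin{equation}\label{eq:distance}
|y_1(T)-y_2(T)|\geq c\log T .
\end{equation}
Let $r:=K\log T$. The currents $\Im(\bar u_j\nabla u_j)$ are $O(N)$ in $L^1$. By the continuity equation, as $T\to+\infty$,
\[
\int\min(|x|/r,1)\,|u(t)|^2\leq o(1)+\frac CK\qquad(T_0\leq t\leq T).
\]
A ball of fixed radius around $y_j(t)$ carries a mass at least $m_j/2$. So, for a large fixed $K$, we have $|y_j(t)|\leq r/2$ on $[T_0,T]$, and the $H^1$-norm of $\tQ_j$ on $\{|x|>r\}$ is $O(1/T)$.

Let $\psi\in\mathcal C_c^\infty(\R^2)$ be nonnegative and equal to $|x|^2$ on the unit ball. Set $V(t):=\int r^2\psi(x/r)|u(t)|^2$. Then $|\dot V|\leq CrN$, and the localized virial identity gives on $[T_0,T]$
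\[
\ddot V=16\mathcal E+O\Big(\int_{|x|>r}|\nabla u|^2+|u|^2+|u|^4\Big)=O(N^2+T^{-2}).
\]
Integrating from $t$ to $T$, we get $|\dot V(t)|\leq C(r/T+1/t)$. Hence $V(T)\leq V(T_0)+C\log T$. By dominated convergence $V(T_0)=o(r^2)$, so $V(T)=o(\log^2T)$. On the other hand, \eqref{eq:distance} implies $V(T)\geq c\log^2T$. This contradiction ends the proof.
\end{proof}

\end{document}
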